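\documentclass[10pt,leqno]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}

\numberwithin{equation}{section}
\newtheorem{statement}{}[section]
\newtheorem{theorem}[statement]{Theorem}
\newtheorem{lemma}[statement]{Lemma}
\newtheorem{definition}[statement]{Definition}

\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\D{\mathbb D}
\newcommand\e{{\rm e}}
\newcommand\eps{\varepsilon}
\newcommand\qed{\hfill $\square$}
\renewcommand\Re{{\rm Re}\,}
\renewcommand\Im{{\rm Im}\,}
\let\phi=\varphi

\title{\bf Approximation numbers of composition operators on the Hardy space
through the Fej\'er-Riesz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\bf Abstract.} \emph{D. Li, H. Queff\'elec and L. Rodr\'{\i}guez-Piazza bounded the
approximation numbers of composition operators on $H^2$, from above and from below, by means of a
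modulus of continuity attached to the symbol. We give short proofs of both bounds, which need neither
Carleson's embedding theorem nor his interpolation theorem. Both reduce to integrals over the real
diameter, which the Fej\'er-Riesz inequality controls. The constants are explicit, and at least as good
as the original ones in the exponents. The results of these authors on polygons, on the cusp map and on
contact points follow in a few lines each.}
\medskip

\noindent{\bf Mathematics Subject Classification 2010.} Primary: 47B06 -- Secondary: 30H10 ; 47B33
\medskip

\noindent{\bf Key-words.} approximation numbers; composition operator; cusp map; Fej\'er-Riesz
inequality; Hardy space; modulus of continuity

\section{Introduction and notation}

The main result of \cite{estimates} (Theorem~2.3 there) is an upper bound for the approximation numbers
$a_n (C_\phi)$ when the image of $\phi$ reaches the unit circle non-tangentially, at finitely many
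points. It comes with a lower bound, depending on the radial behavior of $\phi$ (\cite{estimates},
Theorem~3.2). The first is proved by testing a weighted pull-back measure on Carleson windows of every
size and applying Carleson's embedding theorem, through \cite{lens}, Lemma~2.4. The second is proved
with sequences of reproducing kernels and a quantitative form of Carleson's interpolation theorem.
H.~Queff\'elec and K.~Seip turned these arguments into a general method (\cite{QS}, Theorem~3.1), which
is applied with the help of the same theorems of Carleson. Those theorems also underlie the extensions
to $H^p$ in \cite{Hp} and to weighted operators in \cite{weighted}.

In this paper, we show that one can do without them. Section~\ref{upper} contains the upper bound. From
earlier work we keep the Blaschke product of \cite{lens} and \cite{estimates}, and the splitting of the
circle along a level set of $|\phi|$, as in \cite{QS}, Theorem~3.1~(a). The simplification is in the
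part where $|\phi|$ is close to $1$. There we replace the Taylor coefficients of the test function by
their moduli. This gives an increasing function on $[0, 1)$, so that only the size of the level sets
matters, and the Fej\'er-Riesz inequality concludes. No windows remain, and no discussion according to
their size. For measures on a segment, such a use of Hilbert's inequality is classical (see H.~Widom
\cite{Widom}). A bound by level sets, with a sum over scales where we have a supremum, is given for the
Dirichlet space in \cite{Dirichlet}, Section~2. We also get the estimate for polygons
(\cite{estimates}, Theorem~2.4), with no conformal mapping and no Schwarz-Christoffel formula.

In Section~\ref{lower}, we obtain the lower bound from one change of variable and Jensen's inequality.
The idea of comparing $C_\phi$ with a restriction to a segment is in \cite{JAT}, Section~3, and in
\cite{Dirichlet}, Section~3. Here the Schwarz-Pick and Fej\'er-Riesz inequalities make that comparison
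precise enough to give the full theorem. Sections~\ref{cusp} and~\ref{contact} deal with the cusp map
and with contact points. No result of the papers just quoted is used in the proofs.
\medskip

\noindent\emph{Notation.} We write $\D$ for the open unit disk, $\T$ for its boundary, $m$ for the
normalized Lebesgue measure of $\T$, and $A (\D)$ for the disk algebra. A \emph{symbol} is an analytic
map $\phi \colon \D \to \D$, and $\phi^\ast$ is its radial limit. The operator
$C_\phi f = f \circ \phi$ is bounded on $H^2$ (Littlewood). We write $u \lesssim v$ if $u / v$ is
bounded, and $u \approx v$ if also $v \lesssim u$.

For an operator $T$ between Hilbert spaces, $a_n (T)$ is the distance from $T$ to the operators of rank
$< n$. We use the min-max formulas (see \cite{Pietsch}), where $V$ and $E$ are closed subspaces:
\begin{equation} \label{minmax}
a_n (T^\ast) = a_n (T) = \inf_{{\rm codim}\, V < n} \| T_{\mid V} \|
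= \sup_{\dim E = n} \ \inf_{f \in E, \, \| f \| = 1} \| T f \| \,.
\end{equation}

As in \cite{estimates}, a \emph{modulus of continuity} $\omega$ is continuous, increasing and concave on
some interval $[0, A]$, with $\omega (0) = 0$. We put $\omega (t) = t \, \omega (A) / A$ for $t > A$, so
that $\omega^{- 1}$ is defined on $[0, \infty)$. Concavity is used only through the fact that
\begin{displaymath}
r_\omega (x) = \omega^{- 1} (x) / x \quad \text{is non-decreasing.}
\end{displaymath}

Our tool is the \emph{Fej\'er-Riesz inequality} (\cite{Duren}, Theorem~3.13):
\begin{equation} \label{FR}
\int_{- 1}^1 | f (x) |^2 \, dx \leq \pi \, \| f \|^2 \,, \qquad f \in H^2 .
\end{equation}
Let us recall why it holds. For a polynomial with real coefficients, Cauchy's theorem on the upper
half-disk gives
\begin{displaymath}
\int_{- 1}^1 f (x)^2 \, dx = - i \int_0^\pi f (\e^{it})^2 \, \e^{it} \, dt
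\leq \int_0^\pi | f (\e^{it}) |^2 \, dt = \pi \, \| f \|^2 .
\end{displaymath}
Both sides of \eqref{FR} add up when the coefficients are split into real and imaginary parts, and
Fatou's lemma passes from polynomials to $H^2$.

\section{Upper bound and level sets} \label{upper}

The following class was introduced in \cite{estimates}, Definition~2.2.

\begin{definition}
Let $\phi \in A (\D)$ be a symbol with $\phi (\overline \D) \cap \T = \{\xi_1, \ldots, \xi_p\}$. Put
$\gamma (t) = \phi (\e^{it})$, for $t$ modulo $2 \pi$, and $E_j = \gamma^{- 1} (\xi_j)$. One calls $\phi$
\emph{globally-regular} if, for a modulus of continuity $\omega$ and positive numbers
$c, C, r_1, \ldots, r_p$, the arcs $|t - t_j| \leq r_j$ ($t_j \in E_j$, $1 \leq j \leq p$) cover the
circle, and on each of them:
\begin{equation} \label{regular}
c \, \omega (|t - t_j|) \leq |\gamma (t) - \xi_j| \leq C \big( 1 - |\gamma (t)| \big) .
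\end{equation}
\end{definition}

By the first inequality, the points of $E_j$ are more than $r_j$ apart. Hence
$E_1 \cup \cdots \cup E_p$ has a finite number $L$ of elements. Put $\kappa = C / c$, fix any
$\sigma \geq 2 (C + 1)^2$, and let, with $[\ ]$ the integer part,
\begin{equation} \label{dN}
d_N = \bigg[ \sigma \log \frac{1}{r_\omega (\kappa \, 2^{- N})} \bigg] + 1 .
\end{equation}
For $q \geq 1$, let $N_q$ be the largest $N \geq 1$ with $p N d_N < q$, or $1$ if there is none. This
makes sense under the standing assumption of \cite{estimates}, that $r_\omega (x) \to 0$ as $x \to 0$.

\begin{theorem} [\cite{estimates}, Theorem~2.3] \label{main}
If $\phi$ is globally-regular, there is a constant $K$ such that, for all $q \geq 1$:
\begin{equation} \label{main bound}
a_q (C_\phi) \leq K \, \sqrt{\frac{\omega^{- 1} (\kappa \, 2^{- N_q})}{\kappa \, 2^{- N_q}}} \,\cdot
\end{equation}
\end{theorem}

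The proof in \cite{estimates} has the same $\kappa$, and $\sigma = 1 / \log (1 + (2C + 1)^{- 2})$. That
value is allowed here, since it exceeds $(2 C + 1)^2$ and $C \geq 1$.

The same two lemmas will give a statement in which no regularity is assumed.

\begin{theorem} [\cite{estimates}, Theorem~2.4] \label{polygon}
If $\phi (\D)$ lies in a polygon ${\mathbf P}$ inscribed in $\T$, then
$a_n (C_\phi) \lesssim \e^{- \beta \sqrt n}$, where $\beta > 0$ depends only on ${\mathbf P}$.
\end{theorem}

The first lemma takes the place of Carleson's embedding theorem.

\begin{lemma} \label{key}
Let $\phi$ be a symbol, and let $h, M > 0$ be such that
\begin{equation} \label{level}
m (\{ 1 - |\phi^\ast| \leq x \}) \leq M x \qquad \text{for } 0 < x \leq h .
\end{equation}
Let $B$ be a Blaschke product of degree $< n$, with $|B \circ \phi^\ast|^2 \leq \eps$ almost everywhere
on $\{ 1 - |\phi^\ast| \geq h \}$. Then:
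\begin{displaymath}
a_n (C_\phi)^2 \leq \eps \, \| C_\phi \|^2 + \pi M .
\end{displaymath}
\end{lemma}

\noindent{\bf Proof.} By \eqref{level}, $|\phi^\ast| < 1$ almost everywhere. Put
$X = \{ 0 < 1 - |\phi^\ast| < h \}$. The space $B H^2$ has codimension $< n$, and its unit vectors are
the functions $B f$ with $\| f \| = 1$. For these,
\begin{displaymath}
\| C_\phi (B f) \|^2 \leq \eps \, \| C_\phi \|^2 + \int_X |f \circ \phi^\ast|^2 \, dm \,.
\end{displaymath}
If $f (z) = \sum c_k z^k$, let $F (z) = \sum |c_k| \, z^k$. Then $\| F \| = 1$ and
$|f (z)| \leq F (|z|)$. As $F$ is non-decreasing on $[0, 1)$, the set
$\{ r \in [0, 1) \, ; \ F (r)^2 > \lambda \}$ is empty or is an interval ending at $1$. Call
$x (\lambda)$ its length. Where $|f \circ \phi^\ast|^2 > \lambda$, we have
$1 - |\phi^\ast| \leq x (\lambda)$; by \eqref{level}, this happens on a part of $X$ of measure at most
$M x (\lambda)$. Integrating in $\lambda$ and using \eqref{FR}, we get:
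\begin{displaymath}
\int_X |f \circ \phi^\ast|^2 \, dm \leq M \int_0^\infty x (\lambda) \, d\lambda
= M \int_0^1 F (r)^2 \, dr \leq \pi M .
\end{displaymath}
The lemma now follows from \eqref{minmax}. \qed
\medskip

The second one supplies $B$, which is the product used in \cite{estimates}. Let
\begin{displaymath}
\Gamma = \{ z \in \overline \D \, ; \ \min_j |z - \xi_j| \leq C (1 - |z|) \} .
\end{displaymath}

\begin{lemma} \label{Blaschke}
Let $N, d \geq 1$ and $\sigma \geq 2 (C + 1)^2$. The Blaschke product $B$ of degree $p N d$ with zeros of
order $d$ at the points $(1 - 2^{- k}) \, \xi_j$, $k \leq N$, $j \leq p$, satisfies
$|B (z)|^2 \leq \e^{- d / \sigma}$ for all $z \in \Gamma$ with $1 - |z| \geq 2^{- N}$.
\end{lemma}

\noindent{\bf Proof.} Choose $j$ with $|z - \xi_j| \leq C (1 - |z|)$, and $1 \leq k \leq N$ with
$2^{- k} \leq 1 - |z| \leq 2^{1 - k}$. For $w = (1 - 2^{- k}) \, \xi_j$, we have
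$|1 - \overline w z| \leq |\xi_j - z| + 2^{- k} \leq (C + 1) (1 - |z|)$, so
\begin{displaymath}
1 - \bigg| \frac{z - w}{1 - \overline w z} \bigg|^2
= \frac{(1 - |w|^2) (1 - |z|^2)}{|1 - \overline w z|^2}
\geq \frac{2^{- k}}{(C + 1)^2 (1 - |z|)} \geq \frac{1}{\sigma} \,\cdot
\end{displaymath}
Hence $|B (z)|^2 \leq (1 - 1 / \sigma)^d \leq \e^{- d / \sigma}$. \qed
\medskip

\noindent{\bf Proof of Theorem~\ref{main}.} By \eqref{regular}, $\gamma$ takes its values in $\Gamma$,
and $1 - |\gamma (t)| \leq x$ forces $t$ to be within $\omega^{- 1} (\kappa x)$ of one of the $L$ points
$t_j$. Thus, for $x \leq 2^{- N}$:
\begin{displaymath}
m (\{ 1 - |\phi^\ast| \leq x \}) \leq \frac{L}{\pi} \, \omega^{- 1} (\kappa x)
\leq \frac{L \kappa}{\pi} \, r_\omega (\kappa \, 2^{- N}) \, x \,.
\end{displaymath}
The two lemmas, with $h = 2^{- N}$, then give, for all $N, d \geq 1$ with $p N d < q$:
\begin{equation} \label{two parameters}
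a_q (C_\phi)^2 \leq \| C_\phi \|^2 \, \e^{- d / \sigma} + L \kappa \, r_\omega (\kappa \, 2^{- N}) .
\end{equation}
Take $N = N_q$ and $d = d_N$. By \eqref{dN}, $\e^{- d / \sigma} \leq r_\omega (\kappa \, 2^{- N})$, and
we get \eqref{main bound} with $K^2 = \| C_\phi \|^2 + L \kappa$.

This leaves out the degenerate cases $d_N \leq 0$, where $r_\omega (\kappa \, 2^{- N}) > 1$, and
$p N d_N \geq q$, where $N = 1$. In both, $a_q (C_\phi) \leq \| C_\phi \|$ is enough, once $K$ is also
larger than $\| C_\phi \| / \sqrt{r_\omega (\kappa / 2)}$. \qed
\medskip

\noindent{\bf Proof of Theorem~\ref{polygon}.} We may take for ${\mathbf P}$ the closed convex hull of
its vertices $\xi_1, \ldots, \xi_p$. Its sides are chords, so there are $C$ and $\theta < \pi / 2$ such
that ${\mathbf P} \subseteq \Gamma$ and $|\arg (1 - \overline{\xi_j} z)| \leq \theta$ on
${\mathbf P} \setminus \{\xi_j\}$, for each $j$. Fix $b > 1$ with $b \, \theta < \pi / 2$. We use the
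classical argument for functions with positive real part (see \cite{Duren}, Theorem~3.2). On $\D$,
\begin{displaymath}
(1 - |\phi|)^{- b} \leq C^b \sum_{j = 1}^p |1 - \overline{\xi_j} \phi|^{- b}
\leq \frac{C^b}{\cos b \, \theta} \sum_{j = 1}^p \Re \big[ (1 - \overline{\xi_j} \phi)^{- b} \big] ,
\end{displaymath}
and the right-hand side is harmonic. By the mean value property and Fatou's lemma,
$S = \int_\T (1 - |\phi^\ast|)^{- b} \, dm$ is finite. Hence
$m (\{ 1 - |\phi^\ast| \leq x \}) \leq S x^b$, and \eqref{level} holds with $M = S h^{b - 1}$. For
$n > p$, apply the two lemmas with $N = d = \big[ \sqrt{(n - 1) / p} \, \big]$ and $h = 2^{- N}$:
\begin{displaymath}
a_n (C_\phi)^2 \leq \| C_\phi \|^2 \, \e^{- N / \sigma} + \pi S \, 2^{- (b - 1) N} .
\end{displaymath}
Since $p$, $\sigma$ and $b$ depend only on ${\mathbf P}$, this is the result. \qed

\section{Lower bound and restriction to a segment} \label{lower}

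Following \cite{estimates}, we call a symbol \emph{$\omega$-radial} if it is real on $(- 1, 1)$ and
$1 - \phi (r) \leq \omega (1 - r)$ for $0 \leq r < 1$.

\begin{theorem} \label{radial}
Let $\phi$ be $\omega$-radial and $a = 1 - \phi (0)$. For $n \geq 1$ and $0 < h < a$:
\begin{equation} \label{lower bound}
a_n (C_\phi)^2 \geq \frac{r_\omega (h)}{2} \, \exp \bigg[ - \frac{\pi^2 n}{\log (a / h)} \bigg] .
\end{equation}
\end{theorem}

Taking $h = a \tau^n$, and using $\log (1 / \tau) \geq 1 - \tau$ and $\pi^2 / 2 < 5$, we obtain:
\begin{displaymath}
a_n (C_\phi) \geq \frac{1}{\sqrt 2} \, \sup_{0 < \tau < 1}
\sqrt{\frac{\omega^{- 1} (a \tau^n)}{a \tau^n}} \, \exp \bigg[ - \frac{5}{1 - \tau} \bigg] .
\end{displaymath}
This is Theorem~3.2 of \cite{estimates}, with $5$ in place of $20$. The constant $5$ was reached in
\cite{Hp}, Section~2.3, at the cost of a factor $\sqrt{1 - \tau}$.

We first study the restriction to a segment. Turning its kernel into a convolution kernel is a classical
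device in the theory of Hankel matrices (see \cite{Widom}).

\begin{lemma} \label{segment}
Let $s_0 < s_1$ and $\ell = s_1 - s_0$. The restriction operator
$R \colon H^2 \to L^2 (\tanh s_0, \tanh s_1)$ satisfies
$a_n (R)^2 \geq \pi \exp \big[ - \pi^2 n / (2 \ell) \big]$.
\end{lemma}

\noindent{\bf Proof.} The substitution $x = \tanh s$ turns $R$ into $J \colon H^2 \to L^2 (s_0, s_1)$,
where $J f (s) = f (\tanh s) / \cosh s$. Extend $g \in L^2 (s_0, s_1)$ by $0$. The $k$-th Taylor
coefficient of $J^\ast g$ is $\int g (s) (\tanh s)^k \, ds / \cosh s$. Summing a geometric series, and
using $\int_\R \e^{- i s u} \, ds / \cosh s = \pi / \cosh (\pi u / 2)$, we find:
\begin{displaymath}
\| J^\ast g \|^2 = \iint \frac{g (s) \, \overline{g (t)}}{\cosh (s - t)} \, ds \, dt
= \pi \int_\R \frac{|\widehat g (u)|^2}{\cosh (\pi u / 2)} \, du
\geq \pi \int_\R \e^{- \pi |u| / 2} \, |\widehat g (u)|^2 \, du ,
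\end{displaymath}
where $\widehat g$ is the unitary Fourier transform. Now let $g$ be a unit vector in the span of the $n$
functions $\sin \big( k \pi (s - s_0) / \ell \big)$, $1 \leq k \leq n$. It vanishes at $s_0$ and $s_1$,
so its extension is absolutely continuous, and
$\int |u| \, |\widehat g (u)|^2 \, du \leq \| g' \|_2 \leq \pi n / \ell$. Jensen's inequality for the
probability $|\widehat g (u)|^2 \, du$ gives
$\| J^\ast g \|^2 \geq \pi \exp \big[ - \pi^2 n / (2 \ell) \big]$, and we conclude by \eqref{minmax}.
\qed
\medskip

\noindent{\bf Proof of Theorem~\ref{radial}.} Since $\phi (r) \to 1$ as $r \to 1$, there is a first
$\rho > 0$ with $\phi (\rho) = 1 - h$. For $0 \leq r \leq \rho$, the number $y = 1 - \phi (r)$ satisfies
$y \geq h$ and $\omega^{- 1} (y) \leq 1 - r$. The Schwarz-Pick inequality therefore gives:
\begin{displaymath}
|\phi' (r)| \leq \frac{1 - \phi (r)^2}{1 - r^2} \leq \frac{2 y}{\omega^{- 1} (y)}
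\leq \frac{2}{r_\omega (h)} \,\cdot
\end{displaymath}
Hence, for $f \in H^2$, by \eqref{FR} applied to $f \circ \phi$:
\begin{displaymath}
\int_{1 - a}^{1 - h} |f (x)|^2 \, dx = \int_0^\rho |f (\phi (r))|^2 \, \phi' (r) \, dr
\leq \frac{2 \pi}{r_\omega (h)} \, \| C_\phi f \|^2 .
\end{displaymath}
By \eqref{minmax}, $a_n (C_\phi)^2 \geq r_\omega (h) \, a_n (R)^2 / (2 \pi)$, where $R$ is the
restriction to $(1 - a, 1 - h)$. For this segment,
$2 \ell = \log \frac{a}{h} + \log \frac{2 - h}{2 - a} \geq \log \frac{a}{h}$, and Lemma~\ref{segment}
gives \eqref{lower bound}. \qed

\section{An example: the cusp map} \label{cusp}

Let $\phi_0$ map $\D$ conformally onto $\{ z \in \D \, ; \ \Re z > 0 \}$, with $\phi_0 (1) = 0$ and
$\phi_0 (\pm i) = \mp i$. By symmetry, it is real on $(- 1, 1)$. The \emph{cusp map} of \cite{estimates}
is
\begin{displaymath}
\phi = 1 - \frac{1}{W} \,, \qquad \text{where } W = 1 - \frac{2}{\pi} \log \phi_0 \,.
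\end{displaymath}

\begin{theorem} [\cite{estimates}, Theorem~4.3]
There are $c_1, c_2 > 0$ such that the cusp map satisfies
$\e^{- c_1 n / \log n} \lesssim a_n (C_\phi) \lesssim \e^{- c_2 n / \log n}$ for $n \geq 2$.
\end{theorem}

\noindent{\bf Proof.} We have $|\Im W| \leq 1 \leq \Re W$, so that
\begin{displaymath}
2 (1 - |\phi|) \geq 1 - |\phi|^2 = \frac{2 \, \Re W - 1}{|W|^2} \geq \frac{1}{\sqrt 2 \, |W|}
= \frac{|1 - \phi|}{\sqrt 2} \,\cdot
\end{displaymath}
Thus $\phi (\overline \D) \subseteq \Gamma$, with $p = 1$, $\xi_1 = 1$ and $C = 3$. By Schwarz
reflection, $\phi_0$ extends conformally across the point $1$. Hence $|\phi_0 (z)| \approx |1 - z|$ on
$\overline \D$, and
\begin{equation} \label{size}
1 - |\phi (z)| \approx |1 - \phi (z)| \approx 1 / \log (\e^2 / |1 - z|) .
\end{equation}

1) \emph{Upper estimate.} By \eqref{size}, for some $\delta > 0$,
$m (\{ 1 - |\phi^\ast| \leq x \}) \lesssim \e^{- 2 \delta / x} \lesssim x \, \e^{- \delta / x}$. So
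\eqref{level} holds with $M \lesssim \e^{- \delta / h}$. Lemmas~\ref{key} and~\ref{Blaschke}, with
$N = [\log_2 n]$, $d = [(n - 1) / N]$ and $h = 2^{- N}$, give
$a_n (C_\phi)^2 \lesssim \e^{- d / \sigma} + \e^{- \delta n / 2}$, which is enough.

2) \emph{Lower estimate.} By \eqref{size}, $\phi$ is $\omega$-radial for the function
$\omega (t) = D / \log (\e^2 / t)$, concave on $[0, 1]$, with $D$ a constant. Then
$r_\omega (h) \geq \e^{- D / h}$ for $0 < h < a$. With $h = a (\log n)^2 / n$, \eqref{lower bound} gives
\begin{displaymath}
a_n (C_\phi) \geq \exp \Big[ - \Big( \frac{\pi^2}{2} + o (1) \Big) \frac{n}{\log n} \Big] ,
\end{displaymath}
and that completes the proof. \qed
\medskip

\noindent{\bf Remark.} The constant $\pi^2 / 2$ is the exact one found for a related class of cusps in
\cite{QS}, Theorem~1.1~(b).

\section{Contact points} \label{contact}

Finally, Lemma~\ref{key} gives the last theorem of \cite{estimates}. The construction by harmonic
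measure used there is replaced by the familiar device of adding high powers of a peak function.

\begin{theorem} [\cite{estimates}, Theorem~5.4]
Let $K \subseteq \T$ be compact, with $m (K) = 0$, and let $\eps_n > 0$ tend to $0$. Some symbol
$\phi \in A (\D)$ satisfies $\phi = 1$ on $K$, $|\phi| < 1$ on $\overline \D \setminus K$, and
$a_n (C_\phi) \lesssim \e^{- n \eps_n}$.
\end{theorem}

\noindent{\bf Proof.} By a theorem of Fatou (see \cite{Hoffman}, Chapter~6), there is $\chi \in A (\D)$
with $\chi = 1$ on $K$ and $|\chi| < 1$ on $\overline \D \setminus K$. Put $h_k = 2^{- k - 1}$. Choose
integers $1 \leq q_1 < q_2 < \cdots$ such that $(1 - h_k)^{n - 1} \leq \e^{- n \eps_n}$ for
$n \geq q_k$, and let $M_k = \min_{n < q_{k + 1}} \e^{- 2 n \eps_n}$. As $m (K) = 0$, there are integers
$\nu_k \geq 1$ with $m (\{ |\chi|^{\nu_k} \geq 1/2 \}) \leq M_k h_{k + 1}$. Set
\begin{displaymath}
\phi = \sum_{k \geq 1} 2^{- k} \chi^{\nu_k} .
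\end{displaymath}
This function is in $A (\D)$, equals $1$ on $K$, and has modulus $< 1$ elsewhere. For every $l$, we have
$1 - |\phi| \geq 2^{- l} (1 - |\chi|^{\nu_l})$. So, if $h_{l + 1} < x \leq h_l$ and $l \geq k$:
\begin{displaymath}
m (\{ 1 - |\phi^\ast| \leq x \}) \leq m (\{ |\chi|^{\nu_l} \geq 1/2 \}) \leq M_l h_{l + 1} \leq M_k x .
\end{displaymath}
For $q_k \leq n < q_{k + 1}$, Lemma~\ref{key} with $B (z) = z^{n - 1}$ and $h = h_k$ now gives
$a_n (C_\phi)^2 \leq (\| C_\phi \|^2 + \pi) \, \e^{- 2 n \eps_n}$. \qed

\end{document}
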